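# Higher order complex cubic quintic Ginzburg Landau equation: Stable chirped grey and antidark solitary waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact chirped solitary waves of the higher order complex cubic quintic Ginzburg Landau equation are constructed with nonzero spectral filtering. For weak filtering and under explicit conditions on the parameters, the sign of one integral decides whether a grey or antidark wave is linearly unstable or nonlinearly asymptotically stable. As a consequence, every grey and antidark profile of Saha, Roy and Khare is a stable exact solution for suitable coefficients, which include a linear gain or loss. Stable waves of both types are also found without the linear term. All results are analytical and hold over unlimited propagation distance.

## 1 Introduction

The complex cubic quintic Ginzburg Landau equation (CCQGLE) is a standard model of mode locked lasers and amplified fibre lines [1]. For short pulses it acquires nonlinear gradient terms, which describe self steepening and the Raman effect [2]. With a Raman term, exact Lambert W kinks are given in [3,4].

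Saha, Roy and Khare [5] kept all the cubic gradient terms. They found chirped bright, dark, grey, antidark, kink and antikink waves, and singled out the grey, antidark and antikink waves as new. Their construction requires the spectral filtering to vanish, and all the waves they tested numerically are unstable.

Stability on a continuous wave background is a delicate matter. Dissipative perturbations of dark solitons are treated formally in [6,7], and the critical eigenvalues of standing holes are located in [8]. Nonlinear stability of sources is proved in [9] under spectral hypotheses. The homoclinic holes of the cubic equation, which like grey waves have the same background on both sides, are found numerically to have an unstable core mode [10]. Asymptotic stability of grey solitons is known for the conservative Gross–Pitaevskii equation [11,12]. We know of no exact grey or antidark wave of a dissipative CCQGLE that has been proved stable.

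This paper supplies such waves. We construct exact solutions with filtering (Section 2) and show that the dissipative waves of [5] with nonzero background have unbounded growth rates (Section 3.1). We then prove a stability criterion (Theorems 1 and 2) and verify it for grey and antidark waves of every contrast (Theorem 3). Two ideas are borrowed: the dual virial identity of Martel [13], adapted to dark solitons in [11], and the joint use of weighted and unweighted norms [14,15].

## 2 Analytical procedure

Consider
$$i\psi_z+p\psi_{tt}+(1+iq_i)|\psi|^2\psi+(c_r+ic_i)|\psi|^4\psi=i\delta\psi+im(|\psi|^2\psi)_t+in(|\psi|^2)_t\psi, \tag{1}$$
where $p=p_r/2+ip_i$, $p_r=\pm1$, $m=m_r+im_i$ and $n=n_r+in_i$. Filtering corresponds to $p_i<0$, and $\delta$ is the linear gain. The equation of [5] has $\delta=0$.

Suppose that, for some real $f_1,f_2,\alpha,\mu,\nu$,
$$1+iq_i=pf_1,\quad c_r+ic_i=p(f_2-i\mu\alpha),\quad m=ip(\mu+i\nu),\quad 3m+2n=4\alpha p. \tag{2}$$
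These are three real constraints on the coefficients. For any real $J$, define real $f_0,\kappa$ by $\delta+i\kappa=ip(f_0-i\mu J)$, which is possible when $p_i\ne0$.

Put $\psi=\rho e^{i(\theta-\kappa z)}$, $w=\rho^2$ and $\mathcal J=w\theta_t-\alpha w^2-J$. Then (1) becomes
$$\frac{(\ln\rho+i\theta)_z}{ip}=\frac{\rho_{tt}}{\rho}-\theta_t^2-\nu w\theta_t+f_0+f_1w+f_2w^2+i\Big(\frac{\mathcal J_t}{w}+\mu\mathcal J\Big). \tag{3}$$
The imaginary part of the right side vanishes when $\mathcal J=0$. We therefore get an exact solution whenever
$$\theta'=\alpha w+\frac Jw,\qquad \frac{\rho''}{\rho}-\frac{J^2}{w^2}+F_0+f_1w+F_2w^2=0, \tag{4}$$
where $\beta=2\alpha+\nu$, $F_0=f_0-\beta J$ and $F_2=f_2-\alpha(\alpha+\nu)$. The chirp is $-\theta'$. Chirps of this form are known in conservative models [16].

### 2.1 Chirped solitary waves

For $J=0$, (4) is the $\phi^6$ equation used in [5]. All six profiles found there thus give waves at rest in the presence of filtering.

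We now concentrate on grey and antidark waves, with any $J$. Let $\varepsilon=-2p_i>0$. Conjugating if $p_r=-1$, and rescaling $z$ and $\psi$, we may assume that
$$(ip)^{-1}=\varepsilon-i,\qquad w(\pm\infty)=1 .$$
Conversely, (3) in this normalization comes from an equation (1), with $p_r=\operatorname{sgn}f_1$, whenever $f_1\neq0$. We write $\mu=\varepsilon s$ and $\eta=w-1$.

Integration of (4) gives
$$w'^2=\eta^2R(w),\qquad R=R_0+R_1w+R_2w^2,\qquad R_0=-4J^2, \tag{5}$$
with $4F_0=2R_1-R_0-R_2$, $f_1=R_2-R_1/2$ and $F_2=-3R_2/4$. Let $h=R(1)>0$ and $h_1=R_w(1)$. The solitary waves are
$$w=1+\frac{2h}{\pm\sqrt{h_1^2-4hR_2}\,\cosh(\sqrt h\,t)-h_1}. \tag{6}$$
We require that $w(0)$ is a simple positive zero of $R$, with $R>0$ between $w(0)$ and $1$. The upper sign gives an **antidark** wave and the lower sign a **grey** wave. We denote the corresponding solution by $\Psi$.

From now on $R,J,\alpha,\nu,s,\varepsilon$, with $R_0=-4J^2$, are the parameters, and they determine the coefficients of (1). Set
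$$B=\beta+2J,\qquad G=-\nu-4J,\qquad \Gamma=G+B+s .$$
The gain $\delta$ is a positive multiple of $f_0+sJ$. Hence
$$\delta=0\iff 4J(B+s)=R_2-2R_1-R_0. \tag{7}$$

## 3 Linear stability analysis

### 3.1 Waves without filtering

The waves of [5] have $p_i=0$ and $m_i=-2n_i/3$. If $n_i=0$, their constraints also force $m_i=q_i=c_i=0$, and the equation is conservative.

**Proposition.** *If $n_i\ne0$, the $L^2$ spectrum of every dark, grey, antidark, kink and antikink wave of [5] contains points with arbitrarily large real part.*

*Proof.* At an end where $w\to w_\infty>0$, remove the carrier. The linearization then tends to a constant coefficient system for the perturbation and its conjugate. The diagonal entries of its symbol differ by a term of order $k^2$, while the off-diagonal entries are $O(k)$. One eigenvalue therefore equals the first diagonal entry up to $O(1)$, and
$$\operatorname{Re}\lambda=-(2m_i+n_i)w_\infty k+O(1)=\tfrac13n_iw_\infty k+O(1).$$
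Long, distant truncations of these plane waves are approximate eigenfunctions. ∎

This is the mechanism behind Mizohata's well-posedness condition [17].

### 3.2 The criterion

Let $u_-(k)<0<u_+(k)$ be the roots of $u^2+Gu=k^2+h$. For small $u$, let $w^{(u)}$ be the wave (6) with $R$ replaced by $R+u(\nu w+4J)-u^2$. Define
$$S(u)=\int\frac{(\partial_tw^{(u)})^2}{2w^{(u)}}\,dt,\qquad I=\int\eta^2\Big[\frac{R(w)}{2w}-(B+\beta\eta)\Big(\frac\Gamma2+\frac{J\eta}{w}\Big)\Big]dt. \tag{8}$$
We use three conditions, none of which involves $\varepsilon$.

* **(H1)** $s\neq0$, and $2k^2+h-B\Gamma+su_\pm(k)>0$ for all real $k$ and both signs.
* **(H2)** $S''(0)>0$.
* **(H3)** Either (i) $3R_w^2+4R_2R>0$ on the closed range of $w$, or (ii) $J=0$, $|\nu|=4$ and $R=4w(Q-w)$ with $Q>1$.

Condition (H1) makes the background stable. Condition (H2) is the analogue of the momentum slope condition for conservative dark solitons [18]. Condition (H3) excludes embedded eigenvalues at $\varepsilon=0$.

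Reflection in $t$ reverses the signs of $J,\alpha,\nu,s$ and preserves $I$ and these conditions. We therefore assume $s<0$.

Write $\psi=\Psi e^{V}$, identify $V=r+i\phi$ with $(r,\phi)$, and let $V_z=LV$ be the linearized equation. Translation gives $LV_0=0$, where
$$V_0=(y,\pi_1),\qquad y=\frac{w'}{2w},\qquad \pi_1=\theta'-\theta'(\infty)=\eta\Big(\alpha-\frac Jw\Big).$$
The spaces $L^2_\tau$ and $H^1_\tau$ are normed by $\|e^{-\tau t}V\|_{L^2}$ and $\|e^{-\tau t}V\|_{H^1}$.

**Theorem 1.** *Assume (H1) and (H2). There is $\varepsilon_0>0$ such that the following holds for $0<\varepsilon<\varepsilon_0$.*

*(a) If $I>0$, then $L$ has a positive eigenvalue $\varepsilon I/S''(0)+O(\varepsilon^2)$ with an exponentially localized eigenfunction.*

*(b) If $I<0$ and (H3) holds, then for small $\tau>0$ (depending on $\varepsilon$), zero is an algebraically simple eigenvalue of $L$ on $L^2_\tau$. The rest of the spectrum lies in $\operatorname{Re}\lambda\le-3\gamma_0$ for some $\gamma_0>0$.*

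The proof occupies the rest of this section. Put
$$g=2\Big(\alpha w-\frac Jw\Big),\qquad b=\beta+\frac{2J}{w^2},\qquad \chi=\nu+\frac{2J}w+\frac{2J}{w^2}.$$
The variation of $\mathcal J$ is $j=w(\phi'-gr)$. The variation of the real part of the right side of (3) is $-Hr-bj$, where $H$ is $-w^{-1}\partial_tw\partial_t$ plus a potential tending to $h$. The operator $H$ is self-adjoint in $L^2(w\,dt)$, and $Hy=0$. Since $y$ has one zero, $H$ has exactly one negative eigenvalue.

To treat eigenvalues and Jordan chains together, consider $LV=\lambda V+aV_0$. With $\dot r=\lambda r+ay$ and $\pi=\lambda\phi+a\pi_1$, this gives the case $\xi=0$ of
$$\begin{aligned}-Hr-bj&=\varepsilon\dot r+\pi+\xi y,\\ j'/w+\varepsilon sj&=\varepsilon\pi-\dot r,\\ \pi'&=\lambda j/w+g\dot r.\end{aligned} \tag{9}$$
The auxiliary constant $\xi$ is used in Section 3.6.

By (5), $\rho''/\rho=\partial_w(\eta^2R/4w)$. Differentiating the same relation for $w^{(u)}$ at $u=0$ shows that $r_1=-\frac12\partial_u\ln w^{(u)}|_{u=0}$ solves $Hr_1=\eta\chi/2$. Hence $(r_1,j_1,\pi_1)$, with $j_1=-\eta/2$, solves (9) for $\varepsilon=\lambda=\xi=0$ and $a=1$.

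For $U=(r,j)$ define the Hermitian form
$$E(U,\tilde U)=\int\big(w\bar rH\tilde r+\bar j\tilde j/w\big)dt .$$
With $U_1=(r_1,j_1)$ we have
$$2E(U_1,U)=\int\eta\,(w\chi r-j/w)\,dt,\qquad 2E(U_1,U_1)=-S''(0). \tag{10}$$
For the second formula, take $w$ as the integration variable in $S$. This gives $S'(u)=\frac14\int\eta^2[\nu+(4J-2u)/w]\,dt$, evaluated on $w^{(u)}$. Then differentiate once more.

Next multiply the first equation of (9) by $w'=2wy$ and integrate. Let $Z=\eta(B+\beta\eta)$, so that $(Z/w)'=bw'$ and $Z-\eta g=\eta w\chi$. Integrate the terms $w'bj$ and $w'\pi$ by parts, and use the other two equations together with $\int\eta w\chi y\,dt=0$. For bounded solutions this yields
$$-\xi\int w'y\,dt=2\lambda E(U_1,U)+\varepsilon\int\big[w'\dot r-Z(\pi-sj)\big]dt. \tag{11}$$

### 3.3 The background

Let $\Theta=2k^2+h-B\Gamma-sG$ and $\Theta_0=\Theta|_{k=0}$. The modes $e^{ikt+\lambda z}$ of the limiting operator $L_\infty$ obey
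$$(1+\varepsilon^2)\lambda^2+[\varepsilon\Theta-ik(G+\varepsilon^2s)]\lambda+(k^2+h)(k^2-i\varepsilon sk)=0. \tag{12}$$
The roots of $\lambda^2+(a_1+ib_1)\lambda+a_2+ib_2$ satisfy
$$\operatorname{Re}\lambda_1\operatorname{Re}\lambda_2\,|\lambda_1+\bar\lambda_2|^2=a_1^2a_2+a_1b_1b_2-b_2^2. \tag{13}$$
For (12) the right side is $(1+\varepsilon^2)^{-3}\varepsilon^2k^2(k^2+h)\Delta_\varepsilon$, where
$$\Delta_\varepsilon=\Theta^2+s\Theta(G+\varepsilon^2s)-(1+\varepsilon^2)s^2(k^2+h).$$
Condition (H1) says that $\Theta>su_\pm$. Thus $\Theta>0$ and $\Delta_0=(\Theta-su_+)(\Theta-su_-)\ge c(1+k^4)$. For each small $\varepsilon$, both roots therefore satisfy
$$\operatorname{Re}\lambda_{1,2}(k)\le-c_\varepsilon k^2. \tag{14}$$

Only one root vanishes at $k=0$. It equals $i(sh/\Theta_0)k-dk^2+O(k^3)$ with $d>0$. Since $s<0$, it follows that $\operatorname{Re}\lambda_{1,2}(k-i\tau')\le-c\tau'$ for all real $k$ and $0<\tau'\le\tau$, if $\tau<\sqrt h$ is small. Here we use the expansion for small $k$, continuity for intermediate $k$ and parabolicity for large $k$.

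The operator $L$ is sectorial, and a relatively compact perturbation of $L_\infty$. Its spectrum on $L^2_\tau$ in $\operatorname{Re}\lambda>-c\tau$ thus consists of isolated eigenvalues of finite multiplicity [19]. It remains to study those with $\operatorname{Re}\lambda\geq0$.

Now regard (12) as a quartic in the spatial exponent $x=ik$. For $\operatorname{Re}\lambda\ge0$, $\lambda\neq0$, no root has $0\le\operatorname{Re}x\le\tau$. Taking $\lambda$ large shows that two roots lie on each side of this strip. At $\lambda=0$ the roots are $-\sqrt h,\,0,\,-\varepsilon s,\,\sqrt h$.

Consequently, for $\operatorname{Re}\lambda\ge0$, an $L^2_\tau$ solution of $LV=\lambda V+aV_0$ is *admissible*: together with its derivative, it is bounded and tends to zero at $-\infty$. If $\lambda\ne0$, bounded solutions decay exponentially at both ends.

### 3.4 The conservative limit

**Lemma 1.** *Assume (H2) and (H3), and let $\varepsilon=a=\xi=0$. If $\operatorname{Re}\lambda\ge0$ and $\lambda\neq0$, then (9) has no nonzero exponentially decaying solution.*

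*Proof.* Put $\gamma=-\nu-4J/w^2$ and
$$Kf=H(f/w)=-(f'/w)'+\mathcal Vf,\qquad \mathcal V=(w''/w)'/w' .$$
Eliminating $\pi$ from (9) gives $\lambda wr=-j'$ and
$$\lambda Hr=-Kj',\qquad \lambda j/w=-(Hr)'+\gamma j'+\tfrac12\gamma'j. \tag{15}$$

*The case $\operatorname{Re}\lambda>0$.* Integration by parts gives $\operatorname{Re}\lambda\,E(U,U)=0$, and (11) gives $E(U_1,U)=0$. The form $E$ has one negative direction, and $E(U_1,U_1)<0$ by (10). So $E$ is nonnegative on the $E$-orthogonal complement of $U_1$, and vanishes there only on multiples of $(y,0)$. Then $j=0$, and so $r=0$.

*Imaginary $\lambda$, under (H3)(i).* Put
$$\zeta=-\eta'/\eta,\qquad f=j/\eta,\qquad v=Hr+\chi j .$$
Then $\zeta^2=R$ and $\zeta'=-\eta R_w/2$. The second equation of (15) becomes
$$\lambda j/w=-v'+2J\eta^2f'/w^2. \tag{16}$$
The quantity $\bar jHr+\bar vj$ is real. Multiplying it by $\lambda\zeta$ and integrating, we get
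$$0=\operatorname{Re}\int\big[\eta'\bar f\,Kj'+\zeta w\bar v(-v'+2J\eta^2f'/w^2)\big]dt .$$
Since $K\eta'=0$, we have $K(\eta'f)=-(\eta'f'/w)'-\eta''f'/w$. After integration by parts, the first term contributes
$$\int\Big[\frac{3(\eta'^2-\eta\eta'')}{2w}+\frac{\eta\eta'^2}{2w^2}\Big]|f'|^2dt .$$
There are no boundary terms, because $\eta f'=j'+\zeta j$ decays. Using $\eta'^2-\eta\eta''=\eta^2\zeta'$ and $(\zeta w)'=-\eta(R+wR_w/2)$, we obtain
$$\int\eta\Big[\frac{2R+wR_w}{4}|v|^2-\frac{2J\zeta}{w}\operatorname{Re}(\bar v\,\eta f')+\frac{3wR_w-2R}{4w^2}|\eta f'|^2\Big]dt=0. \tag{17}$$
Because $wR_w-R-4J^2=R_2w^2$, the quadratic form in brackets has determinant $(3R_w^2+4R_2R)/16>0$. It is therefore definite, with the same sign for all $t$. As $\eta$ has one sign, $v=f'=0$. Now (16) gives $j=0$.

*Imaginary $\lambda$, under (H3)(ii).* By reflection take $\nu=4$. Here $h=4(Q-1)$ and $\mathcal V=6(Q+2)-16w-2Q/w^2$, and (15) reads
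$$(Kj'-4\lambda j)'=\lambda^2j/w .$$
The spatial exponents solve $x^4-hx^2+4\lambda x+\lambda^2=0$. For any root $x$ put
$$j=e^{xt}\big[x\zeta-2Q+(4-2Q+2\lambda/x)w\big]. \tag{18}$$
This form is suggested by the squared eigenfunctions of the integrable derivative Schrödinger equation [20]. Substitution, with $w'=-\zeta\eta$, $\zeta'=-2\eta(Q-2w)$ and $\zeta^2=4w(Q-w)$, gives
$$Kj'-4\lambda j=\lambda^2e^{xt}\big[\zeta/w+(2\lambda/x-h)/x\big].$$
The derivative of the right side is $\lambda^2j/w$, so (18) is a solution.

As $t\to\pm\infty$, the bracket in (18) tends to $2\lambda/x-h\pm x\sqrt h$. The product of these limits is $(4+h)\lambda^2/x^2\ne0$. Exactly one root has $\operatorname{Re}x<0$ (see the polynomial $P$ in Section 3.5). The corresponding function (18) spans the solutions that decay at $+\infty$, and it is unbounded at $-\infty$. ∎

### 3.5 Eigenvalues away from the origin

**Lemma 2.** *Assume (H1)–(H3) and fix $\lambda_0>0$. For small $\varepsilon$ there is no eigenvalue with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\lambda_0$.*

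*Proof.* First let $|\lambda|$ be large. Use the variables $r\pm i\phi$ and $|\lambda|^{-1/2}(r\pm i\phi)'$. The limiting exponents are $x_l=\pm\sqrt{\lambda(\varepsilon\mp i)}+O(1)$, with independent signs. They are separated by $c|\lambda|^{1/2}$, uniformly in $\varepsilon$.

After diagonalization the system is $W'=(\operatorname{diag}x_l+M(t))W$, with $\|M\|_{L^1}+\|M'\|_{L^1}\le C$. The near-identity change of variables with off-diagonal entries $M_{kl}/(x_l-x_k)$ reduces the off-diagonal part to $O(|\lambda|^{-1/2})$ in $L^1$. Integrate each component of a decaying solution from the end at which its propagator is bounded. This gives $\|W\|_\infty\le C|\lambda|^{-1/2}\|W\|_\infty$, so $W=0$.

If the lemma fails, there are therefore eigenvalues $\lambda_n\to\lambda_*\ne0$ with $\operatorname{Re}\lambda_n\geq0$ and $\varepsilon_n\to0$. Normalize $(r,r',j,\pi)$ at $t=0$ and pass to a nonzero limiting solution of (9).

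We use the conjugation lemma [21]. It states that a linear system whose coefficients depend continuously on parameters and converge at a uniform exponential rate is conjugate, on each half line, to its limiting system. The conjugating matrix is $\mathrm{Id}+O(e^{-c|t|})$ and is locally continuous in the parameters. Thus at $+\infty$ the limiting solution contains only limits of stable modes, and at $-\infty$ only limits of unstable modes. If $\operatorname{Re}\lambda_*>0$, no exponent is imaginary. The solution then decays, contrary to Lemma 1.

If $\lambda_*=i\omega$, then by (15) $j$ solves the formally self-adjoint equation
$$-(Kj')'-\omega^2j/w-i\omega(\gamma j'+\tfrac12\gamma'j)=0 .$$
Its limiting symbol $P(k)=k^4+hk^2+G\omega k-\omega^2$ is strictly convex and negative at $0$. So $P$ has one nonreal conjugate pair of zeros and two simple real zeros, at which $P'$ has opposite signs.

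By the count in Section 3.3, along a subsequence one real zero $k_+$ is a limit of stable modes and the other, $k_-$, is a limit of unstable modes. Hence $j=A_\pm e^{ik_\pm t}+o(1)$ at $\pm\infty$. The Lagrange identity gives
$$P'(k_+)|A_+|^2=P'(k_-)|A_-|^2 .$$
Thus $A_\pm=0$, and the solution decays exponentially. This again contradicts Lemma 1. ∎

### 3.6 Eigenvalues near the origin

**Lemma 3.** *Assume (H1). Let $\varepsilon>0$ and $\operatorname{Re}\lambda\ge0$, with $\varrho=\varepsilon+|\lambda|$ small. For each $a$, (9) has a unique admissible solution $(r,j,\pi,\xi)$ with $\int wyr\,dt=0$. It satisfies*
$$\xi\int w'y\,dt=a\big[\lambda S''(0)-\varepsilon I+O(\varrho^2)\big]. \tag{19}$$

*Proof.* Subtract $a(r_1,j_1,\pi_1)$ and call the remainder $W=(\hat r,\hat r',\hat j,\hat\pi)$. It solves a system $W'=A(t)W+F$, where $F$ consists of the term $\xi y$ and a forcing $O(\varrho|a|e^{-c|t|})$. The last two rows of $A_\infty$ are $O(\varrho)$, and those of $A-A_\infty$ are $O(\varrho e^{-c|t|})$.

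At $\varrho=0$, the matrix $A_\infty$ has eigenvalues $\pm\sqrt h$ and a semisimple double zero. So there are a $2\times4$ matrix $\Pi=(O(\varrho),\mathrm{Id})$ and a $2\times 2$ matrix $N=\varrho N_0+O(\varrho^2)$ with $\Pi A_\infty=N\Pi$. Here $N_0$ is linear in $(e,\Lambda)=(\varepsilon,\lambda)/\varrho$. By (12) its eigenvalues solve
$$hx^2+(esh+G\Lambda)x-\Lambda^2-e\Theta_0\Lambda=0 .$$
They are distinct on the compact set $e\ge0$, $\operatorname{Re}\Lambda\ge0$, $e+|\Lambda|=1$:

* If $e=0$, they are $-\Lambda/u_\pm(0)$.
* If $\Lambda=0$, they are $0$ and $-s$.
* Otherwise neither is imaginary, by (13), $\Theta_0>0$ and $\Delta_0(0)>0$. By Section 3.3 they lie on opposite sides of the imaginary axis.

Thus $N$ is diagonalizable with uniformly bounded condition number. Its eigenvalues satisfy $\operatorname{Re}x_1\le0<\operatorname{Re}x_2$.

The slow variable $\sigma=\Pi W$ obeys
$$\sigma'=N\sigma+O(\varrho e^{-c|t|})(|W|+|\xi|+|a|).$$
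For an admissible solution, its $x_1$ component is obtained by integration from $-\infty$ and its $x_2$ component by integration from $+\infty$. Both kernels have modulus at most one, so
$$\|\sigma\|_\infty\le C\varrho(\|W\|_\infty+|\xi|+|a|).$$
The operator $H$ has exponential dichotomies at both ends and kernel spanned by $y$. The first equation of (9) and the constraint $\int wy\hat r\,dt=0$ therefore determine $\hat r$ and $\xi$, with
$$\|\hat r\|_{W^{1,\infty}}+|\xi|\le C\|\sigma\|_\infty+C\varrho(\|W\|_\infty+|a|).$$
For small $\varrho$, these two linear relations are solved uniquely by a Neumann series, and $\|W\|_\infty\le C\varrho|a|$.

Insert this into (11). We have $\dot r=a(y+O(\varrho))$, $w'y=\eta^2R/2w$ and $\pi_1-sj_1=\eta(\Gamma/2+J\eta/w)$. Together with (10), this gives (19). ∎

*Proof of Theorem 1.* (b) For $I<0$ and $\operatorname{Re}\lambda\ge0$ we have $|\lambda S''(0)-\varepsilon I|\ge c\varrho$. Suppose $LV=\lambda V+aV_0$ in $L^2_\tau$, with $\varrho$ small. Subtract a multiple of $V_0$ to arrange $\int wyr\,dt=0$; this only changes $a$.

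Since $\xi=0$, (19) gives $a=0$, and uniqueness gives $r=j=0$. Then $\phi$ is constant, and the weight forces $\phi=0$. So the original $V$ is a multiple of $V_0$. This excludes both small nonzero eigenvalues and a Jordan chain at zero. Lemma 2 and Section 3.3 complete the proof.

(a) Take $a=1$ and $\lambda>0$. Then $\xi$ is real and continuous in $\lambda$. By (19) it vanishes at some $\lambda=\varepsilon I/S''(0)+O(\varepsilon^2)$. Put $\phi=(\pi-\pi_1)/\lambda$. Then $V+V_0/\lambda$ is a bounded, hence exponentially decaying, eigenfunction. It is nonzero because $\int wyr\,dt=0$. ∎

## 4 Nonlinear stability

**Theorem 2.** *In the setting of Theorem 1(b), fix $\varepsilon$ and $\tau$. Let $\psi(0,t)=\Psi(0,t)e^{V^{\rm in}(t)}$, and suppose that*
$$n_0=\|V^{\rm in}\|_{H^2}+\|V^{\rm in}\|_{L^1}+\|V^{\rm in}\|_{H^1_\tau}$$
*is small enough. Then the solution exists for all $z\ge0$, and there is $t_\infty=O(n_0)$ such that*
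$$\sup_t\big|\psi(z,t)-e^{i\theta'(\infty)t_\infty}\Psi(z,t-t_\infty)\big|\le Cn_0(1+z)^{-1/2}.$$
*On bounded intervals of $t$ the convergence is exponential.*

*Proof.* Let $\Phi=\frac12\ln w+i(\theta-\theta'(\infty)t)$, so that $\Phi'=V_0$. Write
$$\psi=\exp\big[\Phi(t-t_0(z))+V+i\theta'(\infty)t-i\kappa z\big].$$
Equation (3) is semilinear parabolic for $\ln\psi$, and contains the phase only through its derivatives. Hence
$$V_z=L_{t_0}V+t_0'(z)\,V_0(\cdot-t_0)+\mathcal N,\qquad |\mathcal N|\le C(|r|+|V_t|)^2, \tag{20}$$
for small $r$ and $V_t$, where $L_{t_0}$ is the translate of $L$. The operators $L_{t_0}-L$ and $L_{t_0}-L_\infty$ are of first order. Their coefficients are $O(|t_0|e^{-\sqrt h|t|})$ and $O(e^{-\sqrt h|t|})$ respectively.

Solutions exist locally in $H^2\cap H^1_\tau$ and continue while $\|V\|_{W^{1,\infty}}$ stays bounded [19]. By the implicit function theorem, choose $t_0(z)$ so that the spectral projection of $V$ onto $V_0$ vanishes. Then $t_0(0)=O(n_0)$. Put
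$$\|V\|_*=\|(r,V_t)\|_{L^2\cap L^\infty}.$$

*Weighted estimate.* We have $\|\mathcal N\|_{L^2_\tau}\le C\|V\|_*\|V\|_{H^1_\tau}$. Projecting (20) gives $|t_0'|\le C(|t_0|+\|V\|_*)\|V\|_{H^1_\tau}$. Theorem 1(b) and sectoriality give
$$\|V(z)\|_{H^1_\tau}\le Cn_0e^{-2\gamma_0z}+C\int_0^z\frac{e^{-2\gamma_0(z-z')}}{(z-z')^{1/2}}(|t_0|+\|V\|_*)\|V\|_{H^1_\tau}\,dz'.$$

*Unweighted estimate.* The roots of (12) are distinct for small and for large $k$. So (14) bounds the symbol of $e^{zL_\infty}$ by $Ce^{-ck^2z}$. The neutral eigenvector at $k=0$ is a pure phase, so its $r$ component is $O(k)$ nearby. The symbol that produces $(r,V_t)$ is thus bounded by $C(|k|+e^{-cz})e^{-ck^2z}$. By Plancherel's theorem and Fourier inversion,
$$\|e^{zL_\infty}F\|_*\le Cz^{-3/4}\|F\|_{L^1\cap L^2},\qquad \|e^{zL_\infty}F\|_\infty\le Cz^{-1/2}\|F\|_{L^1}. \tag{21}$$
The localized terms of (20) are bounded in $L^1\cap L^2$ by $C\|V\|_{H^1_\tau}$. Therefore
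$$\|V(z)\|_*\le Cn_0(1+z)^{-3/4}+C\int_0^z(z-z')^{-3/4}\big(\|V\|_{H^1_\tau}+\|V\|_*^2\big)dz'.$$

*Closing the estimates.* Let $M_1$ and $M_2$ be the running suprema of $e^{\gamma_0z}\|V\|_{H^1_\tau}$ and $|t_0|+(1+z)^{3/4}\|V\|_*$. The bounds above give
$$M_1\le C(n_0+M_1M_2),\qquad M_2\le C(n_0+M_1+M_2^2).$$
By continuity, $M_1+M_2\le Cn_0$ throughout the interval of existence. The second bound in (21) then gives $\|V\|_\infty\le Cn_0(1+z)^{-1/2}$, so the solution is global. Finally, $t_0'$ and $\|V\|_{H^1_\tau}$ decay exponentially, which gives the remaining claims. ∎

## 5 Stable grey and antidark waves

**Theorem 3.** *For each profile below, $\alpha,\nu,s$ can be chosen so that (H1)–(H3) hold and $I<0$. For all sufficiently weak filtering, the profile is then an exact, asymptotically stable wave of an equation (1).*

* **I. Grey**, *with any* $0<D<1$, *and* **II. Antidark**, *with any* $D<0$:
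$$w=\frac{1-D}{1-D\tanh^2(\sqrt{|D|}\,t)},\qquad J=0 .$$
* **III. Grey, with $\delta=0$:** $w=1-(1-J^2)\operatorname{sech}^2(\sqrt{1-J^2}\,t)$, *with any* $\frac12<J<1$.
* **IV. Antidark, with $\delta=0$:** *the wave (6) with* $R=4(w-\frac12)(1+A-w)$ *and any sufficiently small* $A>0$.

Up to scaling, I and II are all the grey and antidark profiles of [5]. Cases III and IV solve the equation of [5] with no added term.

*Proof.* In each case $f_1=R_2-R_1/2\ne0$, so the normalized equation comes from (1).

**I and II.** Here $R=4\operatorname{sgn}(D)\,w(w-1+D)$. The formula for $S'$ gives
$$S''(0)=\frac{\nu^2}{16}\frac{d}{d|D|}\int\eta^2dt-\frac12\int\frac{\eta^2}{w}dt .$$

For grey waves,
$$\int\eta^2dt=D^{3/2}\int_0^1\frac{(1-x)\,dx}{\sqrt{x(1-D+Dx)}},$$
which has positive derivative in $D$. So (H2) holds for large $|\nu|$. Also $R_2>0$ and $R_w>0$ on the range of $w$, which gives (H3)(i).

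For antidark waves take $\nu=4$, so that (H3)(ii) holds with $Q=1-D$. Substitute $w=Q\cos^2\vartheta$ and let $\cos^2\vartheta_0=1/Q$. Then
$$S''(0)=(\vartheta_0+\sin\vartheta_0\cos\vartheta_0)-(\vartheta_0-\sin\vartheta_0\cos\vartheta_0)=\frac{2\sqrt{Q-1}}{Q}>0 .$$

In both cases $R/w^2<h$ along the wave. Hence
$$h_*=\frac{\int\eta^2R\,w^{-1}dt}{\int\eta^2w\,dt}\in(0,h),\qquad I=\frac12(h_*-B\Gamma)\int\eta^2w\,dt .$$
Choose $\alpha$, or equivalently $B$, with $h_*<B(G+B)<h$. Since $u_\pm=O(1+|k|)$, both (H1) and $I<0$ hold for all small $s<0$.

**III.** Here $R=4(w-J^2)$, so (H3)(i) holds. Take $B=0$ and $s=J-2/J$, which satisfy (7), and let $-\nu$ be large. Then $G\ge|s|$ and $u_+<(k^2+h)/G$, which gives (H1).

Using $\int\eta^3dt=-\frac45(1-J^2)\int\eta^2dt$ in (8), we find
$$I=\tfrac45(1-J^2)\big(\tfrac92+J^2+J\nu\big)\int\eta^2dt<0 .$$

Next, with $\ell=\sqrt{1+\nu u/4}$,
$$S=2\ell\,\mathcal F\Big(\frac{J-u/2}{\ell}\Big),\qquad \mathcal F(x)=\int_{x^2}^1\frac{(1-w)\sqrt{w-x^2}}{w}\,dw .$$
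One has $\mathcal F''=4\sqrt{1-x^2}$ and $\mathcal F-x\mathcal F'=\frac43(1-x^2)^{3/2}$. Therefore
$$S''(0)=2\sqrt{1-J^2}\Big[\Big(1+\frac{J\nu}4\Big)^2-\frac{\nu^2(1-J^2)}{48}\Big].$$
This is positive for large $|\nu|$ when $J^2>\frac14$. For example, $J=0.8$, $\nu=-10$, $\alpha=4.2$, $s=-1.7$ satisfy all the conditions.

**IV.** Here $h=2A$, and we take $J=\sqrt{(1+A)/2}$. Condition (7) reads $B+s=-T$, where $T=(7+3A)/(2J)$. Choose $G=2T/3$ and $B=h/G$, so that $\Gamma=-G/2$. On the wave $R=O(A)$ and $R_w=-2+O(A)$, so (H3)(i) holds.

Condition (H1) reduces to $2k^2+BT-(T+B)u_+>0$. At $k=0$ the left side equals $u_+^2(T-G-u_+)/G$, which is positive for small $A$. It increases with $k^2$, because $du_+/d(k^2)\le1/G$ and $T+B<2G$.

Let $A(u)$ be the height of $w^{(u)}$ above the background. Taking $\eta/A(u)$ as the integration variable gives $S=A(u)^{5/2}\Sigma$, where $\Sigma$ is smooth and positive near $A=u=0$. Since $A'(0)=-G/2+O(A)$,
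$$S''(0)=\tfrac{15}{16}\Sigma\,G^2A^{1/2}+O(A^{3/2})>0 .$$

Finally put $\eta=Ax$. To leading order $R=h(1-x)$, and $\eta^2dt$ is proportional to $x(1-x)^{-1/2}dx$. The mean of $x$ for this measure is $4/5$. With $B\Gamma=-h/2$ and $J\Gamma=-7/6+O(A)$, we obtain
$$\frac{I}{\int\eta^2dt}=\frac h{10}+\frac h4+\frac45J\Gamma A+O(A^2)=-\frac{7A}{30}+O(A^2)<0 .\qquad∎$$

## 6 Summary

Under three constraints on its coefficients, the higher order CCQGLE with spectral filtering has exact waves with chirp $-(\alpha\rho^2+J/\rho^2)$. For weak filtering and under (H1)–(H3), a grey or antidark wave is linearly unstable if $I>0$ and nonlinearly asymptotically stable if $I<0$. Stable waves exist at every contrast when a linear gain or loss is allowed, and both types also exist without it. In contrast, the unfiltered dissipative waves of [5] with nonzero background have unbounded growth rates.

The proof gives no numerical value for $\varepsilon_0$, and it does not address the stability of the filtered bright, dark and kink waves. It remains open how far the stability persists as the filtering grows, and whether every contrast can be stabilized with $\delta=0$.
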